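\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{maintheorem}{\normalfont\textsc{Theorem}}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\title{Triviality of integrable Hamiltonian systems of hydrodynamic type in $3+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

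\begin{abstract}
We study Hamiltonian systems of hydrodynamic type with three space variables. Ferapontov, Moro and Sokolov conjectured that only trivial systems of this kind are integrable. Our main result proves this for all systems with $n\ge 3$ components and an irreducible dispersion relation, with an arbitrary local Dubrovin--Novikov bracket and an arbitrary local Hamiltonian density: an integrable system is either linear or has the dispersion relation of a $(2+1)$-dimensional one. We also show that, under the same assumptions, a linearly degenerate integrable system is linear in every dimension $d+1\ge 3$. The proofs use the splitting of Haantjes operators at points where they have a Jordan block.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and main results}

A {\it system of hydrodynamic type} in $d+1$ dimensions has the form
\begin{equation}\label{eq:sys}
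u_t=A^1(u)\,u_{x^1}+\dots+A^d(u)\,u_{x^d},
\end{equation}
where $u$ takes values in a connected open set $U\subseteq\R^n$. All data are real-analytic, and we extend them to complex values of the arguments. For $p=(\tau,\xi)\in W=\C\times\C^d$ we put
$$
A(\xi)=\sum \xi_\alpha A^\alpha,\qquad M(p)=\tau\,\Id-A(\xi),\qquad \Delta(p)=\Delta(p;u)=\det M(p).
$$
The {\it dispersion relation} $\Delta=0$ defines a hypersurface $X=X_u\subset W$ of degree $n$. It is called {\it irreducible} if the polynomial $\Delta(\,\cdot\,;u)$ is irreducible over $\C$ for generic $u$. We use projective language, so that a {\it line} is a two-dimensional subspace of $W$, and $X$ is a {\it surface} when $d=3$.

The system is {\it Hamiltonian} if it can be written as
\begin{equation}\label{eq:ham}
u^i_t=P^{ij}\frac{\partial h}{\partial u^j},\qquad
P^{ij}=\sum_{\alpha}\Bigl(g^{ij\alpha}(u)\,\partial_{x^\alpha}+b^{ij\alpha}_k(u)\,u^k_{x^\alpha}\Bigr),
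\end{equation}
where $h=h(u)$ and $P$ defines a Poisson bracket, called a Dubrovin--Novikov bracket \cite{DN84}. We do not require the bracket to be constant or non-degenerate.

Let $\Lambda=\langle e,q\rangle$ be a line with $\Delta(e)\neq0$. Solutions that depend only on the two linear functions of $(t,x)$ given by $e$ and $q$ satisfy a $(1+1)$-dimensional system, the {\it travelling wave reduction} along $\Lambda$. It is governed by the operator field
\begin{equation}\label{eq:L}
L=M(e)^{-1}M(q).
\end{equation}
The Nijenhuis and Haantjes torsions of $L$ are
$$
\begin{aligned}
\mathcal N_L(v,w)&=L^2[v,w]+[Lv,Lw]-L[Lv,w]-L[v,Lw],\\
\mathcal H_L(v,w)&=L^2\mathcal N_L(v,w)+\mathcal N_L(Lv,Lw)-L\,\mathcal N_L(Lv,w)-L\,\mathcal N_L(v,Lw).
\end{aligned}
$$
We say that \eqref{eq:sys} {\it passes the Haantjes test} if $\mathcal H_L=0$ for all operators \eqref{eq:L}. {\it Integrable} means integrable by the method of hydrodynamic reductions \cite{FK04a,FK04b}. An integrable system with an irreducible dispersion relation passes the test \cite{FK06}; the definition and a short proof are recalled in the Appendix. We use no other consequence of integrability.

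E.\,Ferapontov, A.\,Moro and V.\,Sokolov \cite{FMS} stated the following conjecture.

\begin{quote}
{\it There exists no non-trivial integrable Hamiltonian systems of hydrodynamic type in $3+1$ dimensions corresponding to a local Poisson bracket of hydrodynamic type and a local Hamiltonian density.}
\end{quote}

The word `non-trivial' has to rule out linear systems, systems that really live in $2+1$ dimensions, and systems assembled from smaller ones, such as direct sums. We rule out the last class in the usual way, by assuming that the dispersion relation is irreducible. Our main result says that the first two classes are then the only ones.

\begin{maintheorem}\label{thm:A}
Consider a Hamiltonian system \eqref{eq:ham} with $d=3$, $n\ge3$ and an irreducible dispersion relation. If it is integrable, or merely passes the Haantjes test, then one of the following holds.
\begin{itemize}
\item[\rm (i)] The system is linear: near a generic point there are coordinates in which $P$ has constant coefficients and $h$ is quadratic.
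\item[\rm (ii)] The dispersion relation is $(2+1)$-dimensional: after a constant linear change of the independent variables, $\Delta$ does not depend on $\xi_3$.
\end{itemize}
\end{maintheorem}

Each of three mild conditions guarantees that the variable $x^3$ disappears from the equations themselves.

\begin{maintheorem}\label{thm:B}
Suppose that the system in Theorem \ref{thm:A} is not linear, and choose the independent variables as in {\rm (ii)}. Then $A^3=0$, provided that
\begin{itemize}
\item[\rm (a)] the bracket has constant coefficients, or
\item[\rm (b)] $A(\xi)$ is diagonalisable for all real $\xi$ (for instance, the system is strongly hyperbolic), or
\item[\rm (c)] the plane curve $\Delta=0$ is smooth for generic $u$.
\end{itemize}
\end{maintheorem}

If none of (a), (b), (c) holds, the proof leaves one more possibility: $A^3$ is a nilpotent matrix of rank two that does not affect the dispersion relation. We do not know whether this occurs. The two-component case, where the Haantjes test is vacuous, was treated in \cite{FMS}. We make no claim about reducible dispersion relations; Example \ref{ex:gas} shows that the theorems fail for them.

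\begin{Ex}{\rm
Let $u_t=\sum_\alpha g^\alpha\,\partial_{x^\alpha}(\operatorname{grad}h)$, where $g^1,g^2,g^3$ are linearly independent constant symmetric matrices of size $n\ge3$. Then $A(\xi)=g(\xi)h''$, where $g(\xi)=\sum\xi_\alpha g^\alpha$. Assume that the dispersion relation is irreducible and that the system is integrable. In case (i), $h$ is quadratic. Otherwise Theorem \ref{thm:B} gives $g(\zeta)h''=c\,\Id$ for a constant $c$ and a constant $\zeta\neq0$. Since $h''$ is invertible and $g(\zeta)\ne0$, we have $c\neq0$, and $h$ is quadratic again.
}\end{Ex}

\begin{Ex}{\rm
Many nonlinear integrable Hamiltonian systems are known in $2+1$ dimensions \cite{FMS,FOS}. They may be regarded as systems \eqref{eq:sys} with $d=3$ and $A^3=0$, which accounts for alternative (ii).
}\end{Ex}

\subsection{Motivation}

In one space dimension, the Haantjes torsion and the Hamiltonian property together govern integrability. A strictly hyperbolic system is diagonalisable if and only if its Haantjes torsion vanishes \cite{Haantjes}, and S.\,Tsarev proved that a diagonalisable Hamiltonian system is integrable \cite{Tsarev}. Conversely, A.\,Arsie and P.\,Lorenzoni recently showed that the Haantjes torsion of an integrable $\gl$-regular system vanishes \cite{AL}. In two space dimensions integrability becomes a rigid condition, but large families of integrable Hamiltonians survive \cite{FMS,FOS}.

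In three space dimensions nonlinear integrable systems still exist. Examples are the heavenly type equations studied in \cite{FK04b} and the systems with contact Lax pairs found by A.\,Sergyeyev \cite{Sergyeyev}. Thus the conjecture cannot follow from the overdeterminacy of the integrability conditions alone. It asserts that integrability is incompatible with a local Hamiltonian structure.

The evidence in \cite{FMS} consists of two cases: $n=2$, and $n=3$ with the bracket $P=\operatorname{diag}(\partial_{x^1},\partial_{x^2},\partial_{x^3})$. In the second case the authors compute the Haantjes torsion of all travelling wave reductions and find that the system is linear or decouples. The closest related work is that of Ferapontov, K.\,Khusnutdinova and C.\,Klein \cite{FKK}, who classified two-component integrable systems with $d\ge3$, Hamiltonian or not, and drew attention to the role of linear degeneracy. We are not aware of an earlier result on the conjecture for arbitrary $n$. A case-by-case approach faces two difficulties: the size of the computation grows with $n$, and the brackets, which need not be reducible to constant form, have not been classified \cite{Mokhov,FLS}.

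We avoid both difficulties by using an idea of A.\,Bolsinov, A.\,Konyaev and V.\,Matveev \cite[Theorem 1.3 and Lemma 5.1]{BKM}. They showed that a Haantjes operator splits into blocks at every point, including points where eigenvalues collide, and that each block commutes with its derivatives along the other blocks. For a $\gl$-regular block, such a derivative is therefore a polynomial in the block. In particular, a Jordan block cannot be destroyed by moving along another eigendirection. The paper \cite{BKM} does not deal with multidimensional systems, but these supply Jordan blocks in abundance: the reduction along any line tangent to $X$ has one. Looking at tangent lines, rather than generic ones, turns the Haantjes test into a statement about the projective geometry of $X$.

\subsection{Scheme of the proof}

In Theorems \ref{thm:1}--\ref{thm:4} we assume that $n\ge3$, that the dispersion relation is irreducible, and that the system passes the Haantjes test. A line is called {\it simply tangent} to $X$ at a smooth point $q$ if it meets $X$ with multiplicity two at $q$ and in $n-2$ further distinct points. The first step is the following consequence of the splitting.

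\begin{Theorem}\label{thm:1}
Let $d\ge2$. Suppose that a line is simply tangent to $X_{u_0}$ at $q$, and let $p$ be one of its other intersection points with $X_{u_0}$. Then the derivative of $\Delta(q;u)$ at $u_0$ along a null vector of $M(p)$ is zero.
\end{Theorem}

The system is {\it linearly degenerate} if the same conclusion holds for $p=q$, that is, if every eigenvalue of $A(\xi)$ is constant along its own eigenvector. This property separates two cases, treated in Section \ref{sect:3}.

\begin{Theorem}\label{thm:2}
Let $d\ge2$. If the system is Hamiltonian and linearly degenerate, then it is linear in the sense of Theorem \ref{thm:A}.
\end{Theorem}

\begin{Theorem}\label{thm:3}
Let $d=3$. If the system is not linearly degenerate, then the surface $X_u$ is developable for generic $u$. Along a generic ruling, the null covector of $M(p)$ is either constant or a linear function of $p$.
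\end{Theorem}

Theorem \ref{thm:3} does not use the Hamiltonian structure. A developable surface is either a cone or the union of the tangent lines of a space curve. The longest step, carried out in Section \ref{sect:4}, shows that a Hamiltonian structure excludes tangent surfaces as well as cones with a moving vertex.

\begin{Theorem}\label{thm:4}
Let $d=3$. If the system is Hamiltonian and not linearly degenerate, then $X_u$ is a cone whose vertex $z$ does not depend on $u$. Moreover, one of the following holds.
\begin{itemize}
\item[\rm (1)] $M(z)=0$.
\item[\rm (2)] For generic $u$, the matrix $M(z)$ has rank two and $X_u$ is singular along a line through $z$; the bracket is not constant in any coordinates.
\end{itemize}
\end{Theorem}

Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sect:5}.

\section{Preliminaries: Haantjes operators, symbols and brackets}\label{sect:2}

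We work with holomorphic objects near a generic point of $U$ and shrink neighbourhoods without comment. We write $V$ for the complexified tangent space of $U$, $D$ for the differential with respect to $u$, and $D_v$ for the derivative along $v\in V$.

\subsection{Haantjes operators}

If $L$ has simple spectrum, then $\mathcal H_L=0$ if and only if any two eigenvector fields $r_i,r_j$ satisfy $[r_i,r_j]\in\langle r_i,r_j\rangle$ \cite{Haantjes}. In this case every eigencovector field $\omega$ satisfies $\omega\wedge\dd\omega=0$.

The next lemma is the commutation relation from the splitting theorem of \cite{BKM}, written without coordinates.

\begin{Lemma}\label{lem:split}
Let $\mathcal H_L=0$, and let $\Pi$ be the spectral projector of $L$ onto a group of eigenvalues. Let $r$ be an eigenvector field whose eigenvalue $\lambda$ is outside this group. Then $\Pi\,(\mathcal L_rL)\,\Pi$ commutes with $L$.
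\end{Lemma}

\begin{proof}
Put $N=\mathcal N_L(r,\cdot)=\mathcal L_{Lr}L-L\,\mathcal L_rL$. Since $Lr=\lambda r$, we have $\mathcal H_L(r,\cdot)=(L-\lambda)[L,N]$. The image of $\mathcal L_{\lambda r}L-\lambda\mathcal L_rL$ is contained in $\langle r\rangle$, and $\Pi r=0$. Hence $\Pi N=(\lambda-L)\,\Pi\,\mathcal L_rL$ and
$$
0=\Pi\,\mathcal H_L(r,\cdot)=-(L-\lambda)^2\,[L,\Pi\,\mathcal L_rL].
$$
It remains to note that $L-\lambda$ is invertible on the image of $\Pi$.
\end{proof}

\subsection{The dispersion relation}

Assume that $\Delta$ is irreducible. At a smooth point $p\in X$ the matrix $M(p)$ has corank one. Choose locally a null covector $\ell=\ell(p)$ and a null vector $r=r(p)$, so that $\ell M(p)=0$ and $M(p)r=0$. Define
$$
\pi_p=\ell\,M(\cdot)\,r\in W^*,\qquad \theta_p=\ell\,(DM(p))\,r\in V^*,\qquad \phi=\ell(r),\qquad \kappa=\theta_p(r).
$$
The adjugate matrix $\adj M(p)$ is proportional to $r\otimes\ell$. Hence $\pi_p$ and $\theta_p$ are, up to a common non-zero factor, the differentials of $\Delta$ with respect to $p$ and $u$. In particular, $\pi_p=0$ is the tangent hyperplane, and linear degeneracy means $\kappa\equiv0$. Note that $\phi=\pi_p(1,0,\dots,0)$ is non-zero at generic points.

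We use the following facts repeatedly.
\begin{itemize}
\item[(F1)] The eigenvalues of the operator \eqref{eq:L} correspond to the points $p\in\Lambda\cap X$. For a smooth point $p$, the eigenvector is $r(p)$ and the eigencovector is $\ell(p)M(e')$, where $e'\in\Lambda$ is any vector not proportional to $p$.
\item[(F2)] A generic line meets $X$ in $n$ distinct points, and a generic tangent line is simply tangent. Indeed, a generic plane section is an irreducible curve of degree $n$, and such a curve has only finitely many tangents that are not simple.
\item[(F3)] An algebraic identity that holds on an open subset of $X$ holds on $X$. In particular, the covectors $\ell(p)$ taken over an open subset span $V^*$, and the vectors $r(p)$ span $V$.
\item[(F4)] If $\theta_p(v)=0$ on an open subset of $X$, then $D_v\Delta=0$. Indeed, $D_v\Delta$ is divisible by $\Delta$ and has smaller degree in $\tau$.
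\end{itemize}

For $a\in T_pX$, let $\partial_a$ denote the derivative along $X$ at fixed $u$. We have $(\partial_a\ell)M(p)=-\ell M(a)$ and $M(p)\,\partial_ar=-M(a)r$. Put
$$
\omega(a)=\ell\,M(a),\qquad \tilde\omega(a)=(\partial_a\ell)\,M(a),\qquad \II(a)=\tilde\omega(a)(r).
$$
Then
\begin{equation}\label{eq:II}
\omega(a)(r)=0,\qquad \omega(a)(\partial_ar)=\II(a),\qquad (\partial_a\pi)(a)=2\,\II(a).
\end{equation}
Thus $\II$ is, up to a factor, the second fundamental form of $X$.

\subsection{Hamiltonian systems}

Let $g(\xi)$ and $b(\xi)$ be the contractions of the coefficients in \eqref{eq:ham} with $\xi$, so that
$$
A(\xi)^i_k=g^{ij}(\xi)\,h_{jk}+b^{ij}_k(\xi)\,h_j .
$$
We need the following known properties of Dubrovin--Novikov brackets.

\begin{Proposition}[\cite{DN84,Mokhov,FLS}]\label{prop:DN}
\begin{itemize}
\item[\rm (1)] For each $\xi$, the pair $g(\xi),b(\xi)$ defines a one-dimensional bracket. In particular, $g^{ij}=g^{ji}$, $\partial_kg^{ij}=b^{ij}_k+b^{ji}_k$ and $g^{ik}b^{jl}_k=g^{jk}b^{il}_k$. If $\det g(\xi)\neq0$, then $g(\xi)$ is a flat contravariant metric with Christoffel symbols $\Gamma^j_{sk}=-g_{si}b^{ij}_k$.
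\item[\rm (2)] Let $\det g(\xi)\ne0$. In flat coordinates of $g(\xi)$, every $g(\eta)$ is a polynomial of degree at most one in $u$ and satisfies the Killing equation
\begin{equation}\label{eq:killing}
(D_v\,g(\eta))(\lambda,\lambda)=0\qquad\text{for all }\lambda\in V^*\text{ and }v=g(\xi)\lambda .
\end{equation}
\end{itemize}
\end{Proposition}

\begin{Lemma}\label{lem:nondeg}
The matrix $A(\xi)g(\xi)$ is symmetric. If $\Delta$ is irreducible and $n\geq2$, then $\det g(\xi)\ne0$ for generic $u$ and $\xi$.
\end{Lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:DN}(1). It implies that the image of $g(\xi)$, taken over the field $\C(\xi)$, is invariant under $A(\xi)$. The characteristic polynomial of $A(\xi)$ is irreducible over this field, so the image is zero or the whole space. If $g\equiv0$, then $b^{ij}_k$ is skew-symmetric in $i,j$, and $h_iA(\xi)^i_k=0$. Then $\det A(\xi)\equiv0$, so $\tau$ divides $\Delta$, a contradiction.
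\end{proof}

For $p=(\tau,\xi)$ write $G(p)=g(\xi)$. By Lemma \ref{lem:nondeg}, $G(p)\ell$ is a null vector of $M(p)$, non-zero at generic points. {\it For Hamiltonian systems we always take $r=G(p)\ell$.}

Let $\nabla^\xi$ be the Levi-Civita connection of $g(\xi)$, and let $C^\xi=(\nabla^\xi)^3h$, a symmetric tensor. In flat coordinates of $g(\xi)$ we have $A(\xi)=g(\xi)h''$. Therefore
\begin{equation}\label{eq:thetaC}
\theta_p=-C^\xi(r,r,\cdot).
\end{equation}
In the same coordinates, the Christoffel symbols of $g(\xi+\epsilon\eta)$ are $\epsilon T+O(\epsilon^2)$, where $T^j_{sk}=-g_{si}(\xi)\,b^{ij}_k(\eta)$. The tensor $T$ is a linear combination, with constant coefficients, of the first derivatives of $g(\eta)$. By Proposition \ref{prop:DN}(2) it is constant. Hence
\begin{equation}\label{eq:varC}
\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}C^{\xi+\epsilon\eta}(v,v,v)=-3\,h''\bigl(v,T(v,v)\bigr).
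\end{equation}
The Killing equation \eqref{eq:killing} becomes
\begin{equation}\label{eq:killT}
\lambda\bigl(T(v,v)\bigr)=0\qquad\text{for }v=g(\xi)\lambda.
\end{equation}

The next identity is obvious for constant brackets, where $C^\xi$ does not depend on $\xi$. It carries most of the information that we need about general brackets.

\begin{Lemma}\label{lem:S}
For a Hamiltonian system with an irreducible dispersion relation, any local choice of $\ell$, and any $a\in T_pX$, we have
\begin{equation}\label{eq:S}
(\partial_a\theta)(r)=2\,\theta(\partial_ar).
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to consider a generic point $p$. Let $\eta$ be the $\xi$-part of $a$. By \eqref{eq:thetaC} and \eqref{eq:varC},
$$
(\partial_a\theta)(r)-2\,\theta(\partial_ar)=3\,h''\bigl(r,T(r,r)\bigr).
$$
Since $h''r=g(\xi)^{-1}A(\xi)r=\tau\ell$, the right hand side equals $3\tau\,\ell(T(r,r))$. This vanishes by \eqref{eq:killT}.
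\end{proof}

\section{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sect:3}

\subsection{Tangent lines and Jordan blocks}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose a point $e\notin X_{u_0}$ on the line and consider the Haantjes operator $L=M(e)^{-1}M(q)$. At $u_0$ its eigenvalue $0$ has algebraic multiplicity two and geometric multiplicity one, and all other eigenvalues are simple. Let $\Pi$ be the spectral projector onto the two eigenvalues near $0$, and let $L_1$ be the restriction of $L$ to the image of $\Pi$. Then $L_1(u_0)$ is a nilpotent Jordan block.

Let $r$ be the eigenvector field corresponding to $p$. By Lemma \ref{lem:split}, at $u_0$ the operator $\Pi(\mathcal L_rL)\Pi$ commutes with this Jordan block, so it equals $f_0\Id+f_1L_1$ on the image of $\Pi$. Since $\Pi(\mathcal L_r\Pi)\Pi=0$ and $(\Id-\Pi)(\mathcal L_r\Pi)(\Id-\Pi)=0$, at $u_0$ we get
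$$
D_r\tr L_1^2=2\tr\bigl(L_1(f_0\Id+f_1L_1)\bigr)=0 .
$$
Now $2\det L_1=(\tr L_1)^2-\tr L_1^2$ and $\tr L_1(u_0)=0$, so $D_r\det L_1=0$ at $u_0$. Finally, $\Delta(q;u)$ is the product of $\det L_1$ and a holomorphic function, and $\det L_1(u_0)=0$.
\end{proof}

\begin{Corollary}\label{cor:T}
Let $p\in X$ be a smooth point and $a\in T_pX$. If the line $\langle p,a\rangle$ is simply tangent, then $\II(a)\neq0$ and $\theta_p\in\langle\omega(a),\tilde\omega(a)\rangle$. For all $a\in T_pX$,
\begin{equation}\label{eq:T}
\theta_p\wedge\omega(a)\wedge\tilde\omega(a)=0 .
\end{equation}
\end{Corollary}

\begin{proof}
Let the line be simply tangent. Adding a multiple of $p$ to $a$ changes neither $\II(a)$ nor the span of $\omega(a)$ and $\tilde\omega(a)$, so we may assume that $\Delta(a)\neq0$. For $L=M(a)^{-1}M(p)$ we have $\omega(a)L=0$ and $\tilde\omega(a)L=-\omega(a)\ne0$. Hence these two covectors span the annihilator of the $n-2$ eigenvectors of $L$ with non-zero eigenvalues. By Theorem \ref{thm:1}, $\theta_p$ lies in this annihilator. The vector $r$ is not in the span of those eigenvectors and $\omega(a)(r)=0$, so $\II(a)\ne0$. Identity \eqref{eq:T} follows by (F2) and continuity.
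\end{proof}

\subsection{Linearly degenerate systems}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We first show that $\Delta$ does not depend on $u$. Let $\langle p,a\rangle$ be a generic tangent line, and write $\theta_p=c_1\omega(a)+c_2\tilde\omega(a)$. From $0=\kappa=c_2\II(a)$ we get $c_2=0$. By \eqref{eq:S} and \eqref{eq:II},
$$
0=\partial_a\kappa=3\,\theta_p(\partial_ar)=3c_1\II(a).
$$
Thus $\theta_p=0$, and $D\Delta=0$ by (F4).

Take a generic $\xi$. The operator $A(\xi)$ has distinct constant eigenvalues $\tau_i$, with eigencovectors $\ell_i$ and eigenvectors $r_i=g(\xi)\ell_i$. By \eqref{eq:thetaC}, $C^\xi(r_i,r_i,\cdot)=0$. Differentiating $A(\xi)r_j=\tau_jr_j$ covariantly, we find for distinct $i,j,k$ that
$$
\ell_k([r_i,r_j])=\Bigl(\frac1{\tau_j-\tau_k}-\frac1{\tau_i-\tau_k}\Bigr)C^\xi(r_i,r_j,r_k).
$$
The left hand side vanishes because $A(\xi)$ is a Haantjes operator. So $C^\xi=0$ for all generic $\xi$.

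Fix such a $\xi$ and choose complex flat coordinates with $g^{ij}(\xi)=\delta^{ij}$ and $h_{ij}=\tau_i\delta_{ij}$. It remains to prove that $T=0$ for every $\eta$. Then $b(\eta)=0$ and $g(\eta)$ is constant, in these and hence in any flat coordinates of $g(\xi)$. In the rest of the proof all sums are shown explicitly.

By \eqref{eq:killT} and \eqref{eq:varC}, the cubic forms $\sum T^k_{ij}v^iv^jv^k$ and $\sum\tau_kT^k_{ij}v^iv^jv^k$ vanish. The first gives
\begin{equation}\label{eq:cyc}
T^k_{ij}+T^i_{jk}+T^j_{ki}=0 ,
\end{equation}
and the second gives $\tau_jT^j_{ii}+2\tau_iT^i_{ij}=0$. Since the $\tau_i$ are distinct, all components of $T$ with a repeated index vanish.

Next, $b^{kj}_m(\eta)=-T^j_{km}$, so $\partial_mg^{kj}(\eta)=T^m_{kj}$ by \eqref{eq:cyc}. From $A(\eta)^k_j=g^{kj}(\eta)\tau_j-\sum_lT^l_{kj}h_l$ we obtain $\partial_mA(\eta)^k_j=(\tau_j-\tau_m)T^m_{kj}$. Hence the $1$-form $\beta^k=\sum_jA(\eta)^k_j\,\dd u^j$ satisfies
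$$
\dd\beta^k(\partial_m,\partial_j)=(\tau_j-\tau_m)(T^m_{kj}+T^j_{km})=(\tau_m-\tau_j)\,T^k_{jm}.
$$
The point $(\tau_k,\xi)$ lies on $X_u$ for all $u$, with null covector $\dd u^k$. Consider the line joining it to a generic point $(c,\eta)$. By (F1), the form $c\,\dd u^k-\beta^k$ is an eigencovector field of the corresponding reduction, which has simple spectrum. So $(c\,\dd u^k-\beta^k)\wedge\dd\beta^k=0$ for generic $c$, and $\dd u^k\wedge\dd\beta^k=0$. This gives $T^k_{jm}=0$ for distinct $k,j,m$.
\end{proof}

\subsection{Systems that are not linearly degenerate}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take a generic point $p\in X$, so that $\kappa\neq0$. Let $a\in T_pX$ be an asymptotic direction, that is, $\II(a)=0$ and $a\notin\langle p\rangle$. Contracting \eqref{eq:T} with $r$, we get $\omega(a)\wedge\tilde\omega(a)=0$.

If $\omega(a)=0$, then $\ell$ annihilates $M(p+ta)$ for all $t$. Otherwise $\tilde\omega(a)=c\,\omega(a)$ for some $c$. Then the covector $\ell_1=\partial_a\ell-c\,\ell$ satisfies $\ell_1M(a)=0$ and $\ell_1M(p)=-\ell M(a)\ne0$, so
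$$
(\ell+t\ell_1)\,M(p+ta)=0\qquad\text{for all }t.
$$
In both cases the line $\langle p,a\rangle$ lies on $X$, and the null covector is constant or linear along it.

If $\II$ had rank two, two distinct lines of $X$ would pass through a generic point. By a classical theorem, an irreducible surface with this property is a plane or a quadric, whereas $n\geq3$. So $\II$ has rank one, which means that $X$ is developable. Its rulings are the asymptotic lines found above.
\end{proof}

\section{Proof of Theorem \ref{thm:4}}\label{sect:4}

\subsection{Developable dispersion surfaces}

By Theorem \ref{thm:3}, the tangent planes of $X_u$ form a one-parameter family. Locally we write them as $\pi_s\in W^*$, holomorphic in $(s,u)$ and normalised by $\pi_s(1,0,0,0)=1$. A prime denotes $\partial/\partial s$, and $D$ is taken at fixed $s$. The rulings are the lines $Y_s=\{\pi_s=\pi'_s=0\}$.

Since $Y_s$ is not constant, $\pi_s,\pi'_s,\pi''_s$ are independent for generic $s$. Let $z=z(s)$ span their common kernel. Then $z'\in Y_s$. If $z\wedge z'\equiv0$, we rescale $z$ so that $z'=0$; then $X$ is a {\it cone} with vertex $z$. Otherwise $X$ is the {\it tangent surface} of the curve $z(s)$. In both cases we can write
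$$
Y_s=\langle z,w\rangle,\qquad z'=\varepsilon w,\qquad p=z(s)+\mu\,w(s),
$$
with $\varepsilon=0$ for cones and $\varepsilon=1$ for tangent surfaces. The plane $\pi_s=0$ is spanned by $z,w,w'$, and $\pi_s(w'')\neq0$.

For $p\in Y_s$ we have $\pi_p=\phi\,\pi_s$. Differentiating $\Delta(z+\mu w;u)=0$ with respect to $u$, we obtain
\begin{equation}\label{eq:Theta}
\theta_p=\phi(p)\,\Theta_s(p),\qquad\text{where}\quad \Theta_s(p)=-\pi_s(Dz+\mu\,Dw)\in V^* .
\end{equation}
Thus $\Theta_s$ is linear along the ruling.

A second point of $X$ will be written as $q=z(\sigma)+\nu\,w(\sigma)$, and we put $\delta=s-\sigma$. On a tangent surface, $\pi_\sigma(z(s))=\delta^3E(s,\sigma)$, where $E$ is holomorphic and non-zero near the diagonal. Hence
\begin{equation}\label{eq:pi}
\pi_\sigma(p)=\delta^2\bigl(3E\mu+\delta(E+\mu E_s)\bigr),\qquad E_s=\partial E/\partial s .
\end{equation}
For small $\delta\neq0$, the ruling $Y_s$ therefore meets the plane $\pi_\sigma=0$ at one point, given by
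$$
\mu=\mu(s,\sigma)=-\delta/3+O(\delta^2).
$$

\begin{Lemma}\label{lem:tang}
Let $X$ be a tangent surface and $p=z(s)+\mu(s,\sigma)w(s)$. Then $\Theta_\sigma(q)(r(p))=0$ for all $q\in Y_\sigma$.
\end{Lemma}

\begin{proof}
Fix $\sigma$ and let $s$ vary. The point $p$ traces a curve in the plane $\pi_\sigma=0$. This curve tends to $z(\sigma)$ but is not contained in $Y_\sigma$, because $\pi'_\sigma(p)=-\delta^2E+O(\delta^3)$. So for generic $q\in Y_\sigma$, the lines $\langle q,p\rangle$ fill an open set of tangent lines at $q$. The claim follows from (F2), Theorem \ref{thm:1} and continuity.
\end{proof}

We now consider separately the two possibilities for $\ell$ in Theorem \ref{thm:3}.

\subsection{The null covector is constant along the rulings}\label{subsec:const}

Here $\ell(p)=\ell_s$, and $r(p)=G(p)\ell_s$ is linear along $Y_s$. The following lemma uses the Haantjes test for generic lines.

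\begin{Lemma}\label{lem:R}
For generic $p\in X$ and generic $\sigma$, we have $D_{r(p)}z(\sigma)\in Y_\sigma+\langle p\rangle$.
\end{Lemma}

\begin{proof}
Fix $u_0$ and put $r=r(p)$. For generic $q\in Y_\sigma$, the line $\Lambda=\langle p,q\rangle$ meets $X$ in $n$ distinct points. Keep $\Lambda$ fixed and let $u$ vary. The intersection point near $q$ is
$$
q(u)=z(\sigma(u),u)+\nu(u)\,w(\sigma(u),u).
$$
By (F1), $\omega=\ell_{\sigma(u)}M(p)$ is an eigencovector field of the reduction along $\Lambda$, so $\omega\wedge\dd\omega=0$. At $u_0$ we have $\omega(r)=0$, and therefore $\iota_r\dd\omega\in\langle\omega\rangle$. Put $\dot\sigma=D_r\sigma$. Since $M(p)r=0$, this inclusion reads
$$
\iota_r\,\dd\bigl(\ell_\sigma M(p)\bigr)+\dot\sigma\,\ell'_\sigma M(p)\in\langle\ell_\sigma M(p)\rangle ,
$$
where the exterior derivative is taken at fixed $\sigma$. Only $\dot\sigma$ can depend on the choice of $q\in Y_\sigma$.

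If $\dot\sigma$ did depend on $q$, a non-trivial combination of $\ell_\sigma$ and $\ell'_\sigma$ would annihilate $M(p)$. This is impossible for generic $p$ and $\sigma$, because the covectors $\ell(p)$ span $V^*$ and $n\geq3$. So $\dot\sigma$ is independent of $\nu$.

Finally, $D_r\,q(u)\in\Lambda$ gives $D_rz+\nu\,(D_rw+\dot\sigma w')\in Y_\sigma+\langle p\rangle$. This holds for generic $\nu$, hence for $\nu=0$.
\end{proof}

\begin{Proposition}\label{prop:I}
If $\ell$ is constant along the rulings, then $X$ is a cone with a constant vertex $z$, and $M(z)=0$.
\end{Proposition}

\begin{proof}
Consider the function $\Phi(s,\mu;\sigma,\nu)=\theta_q(r(p))$. On the diagonal $(\sigma,\nu)=(s,\mu)$ it equals $\kappa\not\equiv0$, and \eqref{eq:S} says that there
\begin{equation}\label{eq:SPhi}
\partial_\nu\Phi=2\,\partial_\mu\Phi,\qquad \partial_\sigma\Phi=2\,\partial_s\Phi .
\end{equation}

{\it Tangent surfaces.} Suppose that $\varepsilon=1$. By Lemma \ref{lem:R}, $D_{r(p)}z(\sigma)\equiv-c\,p$ modulo $Y_\sigma$ for some function $c$. Differentiating with respect to $\sigma$, we get $D_{r(p)}w(\sigma)\equiv-(\partial_\sigma c)\,p$ modulo $\langle z,z',z''\rangle$. By \eqref{eq:Theta},
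\begin{equation}\label{eq:c}
\Theta_\sigma(q)(r(p))=\pi_\sigma(p)\,(c+\nu\,\partial_\sigma c).
\end{equation}
The left hand side is holomorphic and has degree at most one in $\mu$. By Lemma \ref{lem:tang} it vanishes at the root $\mu(s,\sigma)$ of $\pi_\sigma(p)$. So $c$ does not depend on $\mu$.

Comparing the coefficients of $\mu$ in \eqref{eq:c} with the help of \eqref{eq:pi}, we see that both $c$ and $\partial_\sigma c$ have poles of order at most two along $\delta=0$. Hence the pole of $c$ is at most simple:
$$
c=\frac{k(s)}{\delta}+O(1),\qquad \partial_\sigma c=\frac{k(s)}{\delta^2}+O(1).
$$
Substituting into \eqref{eq:c}, we find
$$
\Phi=\phi(q)\,k(s)\Bigl(3E\mu\nu+\delta\,(3E\mu+E\nu+E_s\mu\nu)\Bigr)+O(\delta^2),
$$
and $k\not\equiv0$ because $\kappa\not\equiv0$.

The first equation in \eqref{eq:SPhi} gives $\partial_\nu\log\phi=1/\nu$, so $\phi(q)=\nu\,\phi_1(\sigma)$ with $\phi_1\not\equiv0$. For $\nu=\mu$ we then have
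$$
\Phi=\mu^3\,\Phi_3(s,\sigma)+4\mu^2\,kE\phi_1\,\delta+O(\delta^2)
$$
with a holomorphic $\Phi_3$. The coefficient of $\mu^2$ in the second equation in \eqref{eq:SPhi} now reads $-4kE\phi_1=8kE\phi_1$. This is a contradiction.

{\it Cones.} So $\varepsilon=0$. The covectors $\ell_s$ annihilate $M(z)$ and span $V^*$, hence $M(z)=0$. The null vector is then also constant along the rulings up to scale, and $r(p)=\phi(p)\,r_s$, where $\ell_s(r_s)=1$. The planes $Y_\sigma+\langle p\rangle$ intersect in $\langle z,p\rangle$, so Lemma \ref{lem:R} gives
\begin{equation}\label{eq:Dz}
D_{r(p)}z=m\,p+m_0\,z
\end{equation}
for some functions $m$ and $m_0$. In particular, $\Theta_s(z)(r_s)=0$. For $\sigma=s$ we therefore have $\Phi=k(s)\,\nu\,\phi(q)\phi(p)$ with $k\not\equiv0$.

The first equation in \eqref{eq:SPhi} gives $\partial_\mu\log\phi=1/\mu$. Thus $\phi$ vanishes at $\mu=0$, that is, $G(z)\ell_s=0$ for all $s$. So $G(z)=0$ for all $u$.

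Differentiate this identity along $r=r(p)$ in flat coordinates of $G(p)$. By \eqref{eq:Dz},
$$
(D_rG)(z)=-G(D_rz)=-m\,G(p).
$$
Evaluating on $(\ell,\ell)$ and using the Killing equation \eqref{eq:killing}, we get $m\phi=0$. Hence $m=0$. The vectors $r(p)$ span $V$, so $z$ is constant up to scale.
\end{proof}

\begin{Remark}{\rm
The computation for tangent surfaces is modelled on the systems of \cite{Sergyeyev}. Their Lax pairs have the form $\psi_y=\psi_zF_1(s,u)$, $\psi_t=\psi_zF_2(s,u)$ with $s=\psi_x/\psi_z$, and the tangent lines of the curve $s\mapsto(1,s,F_1,F_2)$ lie on the dispersion surface. Formula \eqref{eq:c} does not depend on the Hamiltonian structure; the contradiction comes from \eqref{eq:SPhi}.
}\end{Remark}

\subsection{The null covector varies along the rulings}

Now $\ell(p)=\ell_0(s)+\mu\,\ell_1(s)$ with independent $\ell_0$ and $\ell_1$, and
\begin{equation}\label{eq:l01}
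\ell_0M(z)=0,\qquad \ell_1M(w)=0,\qquad \ell_0M(w)=-\ell_1M(z)\neq0 .
\end{equation}

\begin{Lemma}\label{lem:Xi}
After rescaling $\ell$ by a function of $s$ and $u$, we have $\ell_0'=\varepsilon\ell_1$. Moreover, $\Theta_s(p)=y(p)\,\Xi_s$, where $\Xi_s=\ell_1'M(w')$ and $y$ is linear along $Y_s$.
\end{Lemma}

\begin{proof}
Let $a=a_1\,\partial_\mu p+a_2\,\partial_sp$. Then $\II(a)$ is a non-zero multiple of $a_2^2$. The linear map $(a_1,a_2)\mapsto\omega(a)$ is injective, by \eqref{eq:II} when $a_2\neq0$ and by \eqref{eq:l01} when $a_2=0$. Also, $\theta_p$ is independent of $\omega(a)$, because $\theta_p(r)\neq0=\omega(a)(r)$. So \eqref{eq:T} and evaluation on $r$ give
\begin{equation}\label{eq:omt}
\tilde\omega(a)=c(a)\,\omega(a)+\kappa^{-1}\II(a)\,\theta_p .
\end{equation}
The function $c$ is holomorphic for $a\neq0$ and homogeneous of degree one. Hence $c(a)=c_1a_1+c_2a_2$.

The coefficient of $a_1^2$ in $\tilde\omega(a)$ is $\ell_1M(w)=0$, so $c_1=0$. Since $\ell_1M(w')+\ell_1'M(w)=0$, the coefficient of $a_1a_2$ is
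$$
\ell_1M(\varepsilon w+\mu w')+(\ell_0'+\mu\ell_1')M(w)=\ell_0'M(w).
$$
Thus $\ell_0'M(w)=c_2\,\ell_0M(w)$. So $c_2$ does not depend on $\mu$, and a rescaling of $\ell$ makes it zero.

Differentiating $\ell_0M(z)=0$ gives $\ell_0'M(z)=\varepsilon\ell_1M(z)$. Therefore $\ell_0'-\varepsilon\ell_1$ annihilates $M(p)$ for all $p\in Y_s$. As the null covector is not constant along $Y_s$, we conclude that $\ell_0'=\varepsilon\ell_1$.

Finally, the coefficient of $a_2^2$ in $\tilde\omega(a)$ is
$$
(\varepsilon\ell_1+\mu\ell_1')\,M(\varepsilon w+\mu w')=\mu^2\,\Xi_s .
$$
By \eqref{eq:omt} it is a non-zero multiple of $\theta_p$. The last claim now follows from \eqref{eq:Theta}.
\end{proof}

\begin{Proposition}\label{prop:IIa}
If $\ell$ varies along the rulings, then $X$ is not a tangent surface.
\end{Proposition}

\begin{proof}
Suppose that $\varepsilon=1$. We have $\theta_p=\phi\,y\,\Xi_s$. Put $\rho(s,\mu)=\Xi_s(r(p))$; then $\rho\not\equiv0$. Since $r=G(p)\ell$, the functions $y,\rho,\phi$ are polynomials in $\mu$ of degrees at most $1,2,3$ respectively.

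Equation \eqref{eq:S} along the ruling gives $\partial_\mu\log(\phi y)=2\,\partial_\mu\log\rho$. After rescaling $\Xi_s$ and $y$ by functions of $s$, we may assume that
$$
\phi\,y=\rho^2,\qquad \theta_p=\rho^2\,\Xi_s .
$$
Since $\partial_s\rho=\Xi'_s(r)+\Xi_s(\partial_sr)$, equation \eqref{eq:S} in the direction $\partial_s$ becomes $3\rho^2\,\Xi_s'(r)=0$. So $\Xi'_s(r(p))=0$ for all $p\in Y_s$.

By Lemma \ref{lem:tang},
\begin{equation}\label{eq:Xi0}
\Xi_\sigma\bigl(r(s,\mu(s,\sigma))\bigr)=0 .
\end{equation}
Setting $\sigma=s$, we get $\rho(s,0)=0$. Differentiating with respect to $\sigma$ at $\sigma=s$, we get $\Xi_s'(r)+\frac13\partial_\mu\rho=0$ at $\mu=0$. Hence $\rho$ is a non-zero multiple of $\mu^2$, and $\phi y$ is a non-zero multiple of $\mu^4$. As $\deg\phi\leq3$, the function $y$ vanishes at $\mu=0$.

We have shown that $\pi_s(Dz)=0$ for all $s$ and $u$. Thus
$$
Dz=\gamma_0\,z+\gamma_1\,z'+\gamma_2\,z''
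$$
with $1$-forms $\gamma_i$ that depend on the parameter $s$. Then $\Theta_s(w)=-\pi_s(z''')\,\gamma_2$, so $\gamma_2$ is a non-zero multiple of $\Xi_s$. Apply $\pi_s$ to the identity $\dd(Dz)=0$. Using
$$
\pi_s(Dz')=\pi_s(z''')\,\gamma_2,\qquad \pi_s(Dz'')=\pi_s(z'''')\,\gamma_2+\pi_s(z''')\,(2\gamma_2'+\gamma_1),
$$
we obtain $\gamma_2\wedge\gamma_2'=0$. So the direction of $\Xi_s$ does not depend on $s$. Now \eqref{eq:Xi0} says that $\rho(s,\mu(s,\sigma))=0$ for all $\sigma$, which contradicts $\rho\not\equiv0$.
\end{proof}

It remains to consider cones. For them $\ell_0$ does not depend on $s$, by Lemma \ref{lem:Xi}. We first determine the algebraic structure of the symbol.

\begin{Lemma}\label{lem:alg}
Let $X$ be a cone, and let $\ell$ vary along the rulings. Then alternative {\rm(2)} of Theorem \ref{thm:4} holds. Moreover, there are a vector $v\neq0$ and a null vector $\hat r(p)$, rational and homogeneous of degree one on $X$, such that
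$$
\hat r(p+tz)=\hat r(p)+tv,\qquad \hat r(p)\wedge v\not\equiv0,\qquad D_v\Delta=0 .
$$
\end{Lemma}

\begin{proof}
Let $\Sigma=\{q\in W\mid \ell_0M(q)=0\}$. This subspace contains $z$ and lies on $X$, so its dimension is one or two. By \eqref{eq:l01}, $\ell(p)M(z)=-\ell_0M(p)$. Since the covectors $\ell(p)$ span $V^*$, there is a linear surjection $\psi\colon V^*\to W/\Sigma$ such that
$$
\lambda\,M(z)=-\ell_0M(\psi\lambda)\quad\text{for }\lambda\in V^*,\qquad \psi\,\ell(p)=p\bmod\Sigma .
$$
Let $f_i$ be a basis of the linear forms on $W/\Sigma$. The vectors $e_i=f_i\circ\psi\in V$ are independent, and $\ell(p)(e_i)=f_i(p)$.

The vector $k_{ij}(p)=f_j(p)e_i-f_i(p)e_j$ is annihilated by $\ell(p)$. So $\adj M(p)\,k_{ij}(p)$ is a polynomial of degree $n$ that vanishes on $X$, and it equals $\Delta(p)v_{ij}$ for some $v_{ij}\in V$. Hence $M(p)v_{ij}=k_{ij}(p)$ for all $p\in W$. If there were three forms $f_i$, then $M(p)$ would annihilate $f_1(p)v_{23}+f_2(p)v_{31}+f_3(p)v_{12}$ for all $p$. This would force $v_{ij}=0$, which is impossible. Thus $\dim\Sigma=2$.

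Put $v=v_{12}$ and write $\ell_0M(q)=f_1(q)\alpha_1+f_2(q)\alpha_2$, with independent $\alpha_1,\alpha_2\in V^*$. Then
\begin{equation}\label{eq:alg}
M(z)=-e_1\otimes\alpha_1-e_2\otimes\alpha_2,\qquad M(p)\,v=f_2(p)\,e_1-f_1(p)\,e_2 .
\end{equation}
So $M(z)$ has rank two. From $M(z)v=0$ we get $\alpha_i(v)=0$, that is, $\ell_0M(\cdot)v=0$. At a point of $\Sigma$ the matrix $\adj M$ is a multiple of $v\otimes\ell_0$, possibly zero. Therefore $X$ is singular along $\Sigma$.

A null vector $r$ of $M(p)$ satisfies $f_1(p)\alpha_1(r)+f_2(p)\alpha_2(r)=0$. By (F3) we can normalise it by
$$
\alpha_1(\hat r)=f_2(p),\qquad \alpha_2(\hat r)=-f_1(p).
$$
Then $\hat r\wedge v\not\equiv0$, and \eqref{eq:alg} gives $M(z)\hat r(p)=-M(p)v$. Hence $\hat r(p+tz)=\hat r(p)+tv$. Next, $\ell_1(e_i)=f_i(w)$, so
$$
\Xi_s(v)=f_2(w')\,\ell_1'(e_1)-f_1(w')\,\ell_1'(e_2)=0 .
$$
By Lemma \ref{lem:Xi} and (F4), $D_v\Delta=0$.

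Finally, suppose that the bracket is constant, so that $A(\xi)=g(\xi)h''$. The matrix $h''$ is invertible, since $\tau$ does not divide $\Delta$. Put $K=(h'')^{-1}$. All the matrices $M(q)K$ are symmetric, so $K(\ell_0+\mu\ell_1)$ is proportional to $v+\mu\,\hat r(w)$ for all $\mu$. Hence $K\ell_0=cv$ and $K\ell_1=c\,\hat r(w)$, where $c\ne0$ does not depend on $s$. By \eqref{eq:alg},
$$
\ell_1(s)\,M(z)K\,\ell_1(\sigma)=c\,\bigl(f_2(w(s))f_1(w(\sigma))-f_1(w(s))f_2(w(\sigma))\bigr).
$$
The left hand side is symmetric in $s,\sigma$, and the right hand side is skew-symmetric. So both vanish, and $X$ lies in a plane, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:IIb}
If $X$ is a cone and $\ell$ varies along the rulings, then the vertex is constant.
\end{Proposition}

\begin{proof}
The objects of Lemma \ref{lem:alg} may be chosen holomorphic in $u$. By Lemma \ref{lem:Xi}, \eqref{eq:Theta} and (F3), at a generic point $q\in X$
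\begin{equation}\label{eq:par}
\pi_q(Dz)\in\langle\theta_q\rangle .
\end{equation}

Fix a generic $u_0$. Take a generic tangent line, let $q_1$ be its point of tangency, and let $p$ be one of its other intersection points with $X$. Then $p$ is a generic point of $X$, since the tangent lines of the base curve of the cone do not all pass through one point. Put $\vartheta=D\Delta(q_1;u)$. This $1$-form is closed and annihilates $v$, so $\mathcal L_v\vartheta=0$.

Along the trajectory of $v$ through $u_0$, the surface $X_u$ is constant. Hence the vector field $R=\hat r(p;u)$ is defined along this trajectory, and $\vartheta(R)=0$ there by Theorem \ref{thm:1}. Thus, at $u_0$,
\begin{equation}\label{eq:kill}
\vartheta(R)=\vartheta(v)=\vartheta([R,v])=0 .
\end{equation}

Now take $q=z+\mu w(s)$ with generic $s$ and $\mu$, and consider the reduction along the fixed line $\Lambda=\langle p,q\rangle$. Its intersection points with $X_u$ near $p$ and $q$ are
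$$
p(u)=p+c(u)\,q,\qquad q(u)=z(u)+\mu(u)\,w(s(u),u).
$$
The eigenvector fields $R_1=\hat r(p(u);u)$ and $R_2=\hat r(q(u);u)$ satisfy $R_1\wedge R_2\wedge[R_1,R_2]=0$. We evaluate this at $u_0$ and let $\mu\to0$. Write $r_s=\hat r(w(s))$, so that $R_1=R$ and $R_2=v+\mu r_s$ at $u_0$.

The vectors $p,q,w,w'$ form a basis of $W$ for all $\mu$, including $\mu=0$. So the condition $D_R\,q(u)\in\Lambda$ shows that $D_R\,\mu$ and $\mu\,D_R\,s$ have finite limits $m_0$ and $m_1$, and that
\begin{equation}\label{eq:m}
D_Rz+m_0\,w+m_1\,w'\in\langle p,z\rangle .
\end{equation}
Hence $D_{R_1}R_2$ tends to $D_Rv+m_0r_s+m_1r_s'$. Since $\theta_p(v)=0$, the number
$$
D_{R_2}c=-\theta_p(R_2)/\pi_p(q)=-\theta_p(r_s)/\pi_p(w)
$$
does not depend on $\mu$. As the derivative of $\hat r$ in the direction $z$ is $v$, the vector $D_{R_2}R_1$ tends to $D_vR$ plus a multiple of $v$. In the limit we obtain
$$
[R,v]+m_0\,r_s+m_1\,r_s'\in\langle R,v\rangle .
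$$
Put $F(s)=\vartheta(r_s)$. By \eqref{eq:kill}, $m_0F+m_1F'=0$.

The form $\pi_{q_1}$ vanishes on $p$ and $z$. By \eqref{eq:par} and \eqref{eq:kill}, it also vanishes on $D_Rz$. Put $H(s)=\pi_{q_1}(w(s))\not\equiv0$. Then \eqref{eq:m} gives $m_0H+m_1H'=0$.

Suppose that $(m_0,m_1)\not\equiv(0,0)$. Then $F/H$ is a constant $c_0$, and by (F3) we have $\vartheta(\hat r(q))=c_0\,\pi_{q_1}(q)$ for all $q\in X$. At $q=q_1$ the right hand side is zero, while the left hand side is a non-zero multiple of $\kappa$. This is a contradiction.

So $m_0=m_1=0$, and \eqref{eq:m} gives $\pi_p(D_Rz)=0$. Since $\theta_p(R)\neq0$, it follows from \eqref{eq:par} that $\pi_p(Dz)=0$. This holds for generic $p$, and the tangent planes of $X$ have only $z$ in common. Thus $z$ is constant up to scale.
\end{proof}

Theorem \ref{thm:4} now follows from Propositions \ref{prop:I}, \ref{prop:IIa}, \ref{prop:IIb} and Lemma \ref{lem:alg}. The identities $\partial_z\Delta=0$ and $M(z)=0$, once established on an open set, extend to $U$ by analyticity.

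\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sect:5}

An integrable system passes the Haantjes test by Proposition \ref{prop:double} below. If it is linearly degenerate, then it is linear by Theorem \ref{thm:2}.

Otherwise, Theorem \ref{thm:4} provides a constant vector $z=(z_0,\zeta)\neq0$ with $\partial_z\Delta=0$. It is unique up to scale, because a binary form of degree $n\geq3$ is reducible. As $\Delta$ is real, $z$ may be taken real. Also $\zeta\neq0$, since $\Delta$ is monic in $\tau$. A linear change of the space variables and a Galilean transformation bring $z$ to $(0,0,0,1)$. Then $\Delta$ does not depend on $\xi_3$. This proves Theorem \ref{thm:A}.

In these variables $A^3=-M(z)$, and $\det(\tau\,\Id-A^3)=\tau^n$. So $A^3$ is nilpotent, and it vanishes under condition (b). Conditions (a) and (c) each exclude alternative (2) of Theorem \ref{thm:4}, so again $A^3=0$. This proves Theorem \ref{thm:B}.

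Our last example shows that irreducibility cannot be omitted, even for systems that are not direct sums.

\begin{Ex}\label{ex:gas}{\rm
The equations of a pressureless gas in $\R^3$,
$$
\varrho_t+\operatorname{div}(\varrho\,\mathbf v)=0,\qquad \mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=0,
$$
are Hamiltonian with respect to the Lie--Poisson bracket of fluid dynamics, which has the form \eqref{eq:ham}, with $h=\frac12\varrho|\mathbf v|^2$. Their symbol is
$$
M(p)=(\tau+\xi\cdot\mathbf v)\,\Id+\varrho\,\partial_\varrho\otimes(\xi\cdot\dd\mathbf v).
$$
Every operator \eqref{eq:L} has the form $f\,\Id+N$ with $N^2=0$. When $\mathcal H_N$ is expanded in Lie brackets, each term contains $N^2$, and adding $f\,\Id$ does not change the Haantjes torsion \cite{Bog}. So the system passes the Haantjes test. However, $\Delta=(\tau+\xi\cdot\mathbf v)^4$ satisfies neither (i) nor (ii). This system is trivial in a different sense: it describes free particles moving along straight lines.
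}\end{Ex}

\section{Appendix: hydrodynamic reductions and the Haantjes test}

An {\it $N$-component hydrodynamic reduction} of \eqref{eq:sys} consists of functions $u(R)$ and $p_1(R),\dots,p_N(R)\in W$ of $R=(R^1,\dots,R^N)$ such that
$$
M(p_i)\,\partial_iu=0,\qquad \partial_iu\neq0,\qquad \partial_jp_i\in\langle p_i,p_j\rangle\quad(i\neq j).
$$
The last condition makes the equations $\dd R^i\in\langle p_i\rangle$ for $R(t,x)$ compatible, and each of their solutions gives a solution $u(R(t,x))$ of \eqref{eq:sys}. The system is {\it integrable} if, for every $N$, it has the largest possible family of such reductions, depending on $(d-1)N$ functions of one variable \cite{FK04a,FK04b}. These functions describe the motion of each $p_i$ on $X$ along the $R^i$-axis. In particular, a generic triple $(u,p_1,p_2)$ with $p_1,p_2\in X_u$ then lies on a two-component reduction.

The following statement is due to Ferapontov and Khusnutdinova \cite{FK06} for $d=2$ and is used in \cite{FMS} for $d=3$. We include a proof for all $d\geq2$.

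\begin{Proposition}\label{prop:double}
Let the dispersion relation be irreducible, and suppose that a generic triple $(u,p_1,p_2)$ lies on a two-component reduction. Then the system passes the Haantjes test.
\end{Proposition}

\begin{proof}
Let $\Lambda=\langle p_1,p_2\rangle$, and let $p_3$ be a third point of $\Lambda\cap X$, with null covector $\ell_3$. Let $r_1,r_2$ be the eigenvector fields of the reduction along $\Lambda$ that correspond to $p_1,p_2$, scaled so that $r_i=\partial_iu$ at the given point. By (F1), $\ell_3M(q)r_1=0$ for all $q\in\Lambda$. Differentiating $M(p_1)\partial_1u=0$ with respect to $R^2$ and applying $\ell_3$, we get
$$
\ell_3\,(D_{r_2}M)(p_1)\,r_1+\ell_3\,M(p_1)\,\partial_1\partial_2u=0 .
$$
The same computation for the field $r_1$ gives this identity with $D_{r_2}r_1$ in place of $\partial_1\partial_2u$. So the eigencovector $\omega_3=\ell_3M(p_1)$ takes equal values on $D_{r_2}r_1$ and $\partial_1\partial_2u$. Since $\ell_3M(p_2)$ is a non-zero multiple of $\omega_3$, the same is true for $D_{r_1}r_2$. Hence $\omega_3([r_1,r_2])=0$ for every choice of $p_3$, that is, $[r_1,r_2]\in\langle r_1,r_2\rangle$.

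The triples $(u,p_1,p_2)$ form an irreducible space, so for a generic line this applies to every pair of its intersection points with $X$. Thus $\mathcal H_L=0$ for generic $e$ and $q$. As $\mathcal H_L$ is rational in $e$ and $q$, it vanishes whenever it is defined.
\end{proof}

\end{document}
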